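# Faltings' delta-invariant of abelian covers of the line, and its minimal growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend de Jong's closed formula for the delta-invariant from hyperelliptic Riemann surfaces to all abelian covers of $\mathbb P^1$, with all constants determined and without theta functions. We also bound the delta-invariant of any Riemann surface from below in terms of its gonality, and we use the formula to show that the leading term of this bound is sharp. In particular, the infimum of $\delta$ on the hyperelliptic locus is $g\log g+O(g)$.

## 1. Introduction

Let $X$ be a compact connected Riemann surface of genus $g\ge2$. Write $\mu$ for its Arakelov form, $\mathfrak g=\log G$ for its Arakelov–Green function, $\delta(X)$ for Faltings' invariant [Fa], and $\varphi(X)$ for the Zhang–Kawazumi invariant.

### Known results

For hyperelliptic $X$, de Jong [dJ1, dJ2] proved
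$$\exp(\delta(X)/4)=(2\pi)^{-2g}\,S(X)^{-(g-1)/g^2}\,\|\Delta_g\|(X)^{-\frac{3g-1}{8g}\binom{2g}{g+1}^{-1}}.\tag{1}$$
Here $\log S(X)=-\int\log\|\vartheta\|(gP-Q)\,\mu(P)$, and $\Delta_g$ is the modified modular discriminant. He also showed that the product $\prod_{W'\ne W}G(W,W')$ over Weierstrass points is independent of $W$, and later determined its factors [dJ3].

Wilms [W1] gave a variant of (1), and proved for every $X$ that
$$\delta=-24\int_{\mathrm{Pic}_{g-1}}\log\|\vartheta\|+2\varphi-8g\log2\pi,\qquad\text{hence}\qquad \delta>2\varphi-2g\log(2\pi^4).\tag{2}$$
This general formula involves $\varphi$ and an integral over the whole Jacobian. It does not express $\delta$ through a discriminant.

Recently Wilms [W2] proved
$$\varphi>\frac{g(g+2)-(2g+1)H_g}{g-1}\sim g,\qquad H_g=\sum_{k\le g}\frac1k,$$
and $\varphi>\frac g2(H_g-1)$ for hyperelliptic $X$. To my knowledge it was not known whether the leading term of the hyperelliptic bound is optimal.

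### The formula

Let $x:X\to\mathbb P^1$ be a Galois cover with abelian group $\Gamma$ of order $N$. Choose the coordinate so that the branch points $a_1,\dots,a_n$ are finite. Let $\sigma_i\in\Gamma$ be the local monodromy at $a_i$, let $e_i$ be its order, and put $\beta_i=1-1/e_i$.

For a character $\chi$ define $\alpha_i=\alpha_i(\chi)\in[0,1)$ by $\chi(\sigma_i)=\exp(2\pi\sqrt{-1}\,\alpha_i)$. Define the *discriminant* as a product over ordered pairs:
$$\mathfrak D=\prod_{i\ne j}|a_i-a_j|^{\gamma_{ij}},\qquad \gamma_{ij}=6\sum_\chi\alpha_i(\chi)\alpha_j(\chi)-N\beta_i\beta_j .$$
For $y^N=\prod(x-a_i)$ one finds $\gamma_{ij}=N-1$.

For $\chi\neq1$ put $d_\chi=\sum_i\alpha_i-1\in\mathbb Z_{\ge0}$ and $w_\chi=\prod_i|x-a_i|^{-2\alpha_i}$. Let $dA$ be Lebesgue measure on $\mathbb C$. Let $(p_{\chi,k})_{k<d_\chi}$ be an orthonormal basis of the polynomials of degree $<d_\chi$ in $L^2(w_\chi dA)$. Let $p_\chi$ be the monic polynomial of degree $d_\chi$ orthogonal to them; the relevant integrals converge. Set
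$$D=\prod_{\chi\ne1}\det\Big(\int_{\mathbb C}x^j\bar x^k w_\chi\, dA\Big)_{0\le j,k<d_\chi},\qquad
\rho=\sum_{\chi\ne1}\lim_{R\to\infty}\Big(\frac1{2\pi}\int_{|x|<R}|p_\chi|^2w_\chi\, dA-\log R\Big),$$
$$\nu=\frac1g\sum_{\chi\ne1}\sum_{k<d_\chi}|p_{\chi,k}|^2w_\chi\, dA,\qquad I=\iint\log|x-x'|\,d\nu(x)\,d\nu(x').$$

**Theorem A.** *For every abelian cover of $\mathbb P^1$ of genus $g\geq 2$,*
$$\delta(X)=4g\log2\pi+6\log N-\sum_{i=1}^n\frac N{e_i}\log e_i-\log\mathfrak D-6\log D+\frac{4(g-1)}N\,(\rho-gI).$$

This covers all superelliptic curves, all Fermat curves and their cyclic quotients. In every genus, only integrals of elementary functions over $\mathbb C$ and $\mathbb C^2$ occur. The case $N=2$ gives (1), as shown in §5.

The results on Weierstrass points extend as well. Put $L_i=\sum_{j\ne i}\log|a_i-a_j|$ and $L=\sum_iL_i$.

**Theorem B.** *Suppose all $e_i=N$, which is automatic if $N$ is prime. Let $W_i$ be the point over $a_i$. Then $\Psi=\sum_{j\ne i}\mathfrak g(W_i,W_j)$ is independent of $i$, and*
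$$\mathfrak g(W_i,W_j)=\frac{\Psi}{n-1}+\frac1N\Big(\log|a_i-a_j|-\frac{L_i+L_j}{n-2}+\frac{L}{(n-1)(n-2)}\Big),$$
$$\delta(X)+\frac{4g(g-1)}{n-1}\Psi=4g\log2\pi+(4g+2-n)\log N-\log\mathfrak D-6\log D-\frac{2(g-1)(N-1)}{N(n-1)}L .$$

The last theorem concerns arbitrary maps to $\mathbb P^1$, Galois or not.

**Theorem C.** *(a) If $x:X\to\mathbb P^1$ has degree $N$, then*
$$\varphi(X)\ \ge\ \frac1N\sum_{k\ge1}\frac{h^0(K_X-k\,x^*\infty)}k\ \ge\ \frac gN\Big(\log\frac g{N-1}-1\Big).$$
*Consequently $\delta(X)>\frac{2g}N\big(\log\frac g{N-1}-1\big)-2g\log(2\pi^4)$.*

*(b) Fix $N\geq2$, and let $g=(N-1)(n-2)/2$ with $N\mid n$ and $n\to\infty$. Over all $X$ of genus $g$ admitting a map of degree $N$ to $\mathbb P^1$,*
$$\inf\delta=\frac2N\,g\log g+O_N(g),\qquad \inf\varphi=\frac1N\,g\log g+O_N(g).$$
*For $N=2$ every genus occurs.*

For $N=2$, part (a) is Wilms' bound. For each fixed $N\ge3$ it raises his lower bound from order $g$ to order $g\log g$. Part (b) is new also for $N=2$.

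### Sources of the methods

Making the Mumford isomorphism explicit is de Jong's approach in the hyperelliptic case [dJ2]. Its compatibility with clutching, proved by integrality, is in the spirit of [Fr]. A period determinant times powers of the $|a_i-a_j|$ is the shape expected from twist fields, Thomae formulas and Bergman tau functions [BR, KZ, KK]. Those formulas concern other quantities and leave a constant undetermined; here the constant is found by a symmetry argument. The proof of Theorem C(a) applies Wilms' projector method [W2] to a different flag. The proof of C(b) uses point sets constructed in [BEMO].

## 2. The Mumford isomorphism

We use the Deligne pairing $\langle\ ,\ \rangle$ of line bundles on families of nodal curves [De]. It is symmetric, bimultiplicative and compatible with base change. Rational sections $l,m$ with disjoint divisors, finite over the base, give a generator $\langle l,m\rangle$, and $\langle l,fm\rangle=f(\operatorname{div}l)\langle l,m\rangle$. On a nodal curve the pairing is the tensor product of the pairings on the components of the normalization.

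The Arakelov metric is given by $\|dz\|(P)=\lim_{Q\to P}|z(Q)-z(P)|/G(P,Q)$. Its curvature is $(2g-2)\mu$. It induces on $\langle K_X,K_X\rangle$ the norm
$$\log\|\langle l,m\rangle\|=(\log\|m\|)(\operatorname{div}l)+(2g-2)\int_X\log\|l\|\,\mu .\tag{3}$$

Let $\lambda$ be the determinant of the Hodge bundle, with the metric induced by $\frac i2\int\psi\wedge\bar\psi'$. Let $\omega$ be the relative dualizing sheaf and $\boldsymbol\Delta$ the boundary divisor. We use the following theorem of Mumford and Moret-Bailly [Mu, Theorem 5.10], [MB, §2].

> On $\overline{\mathcal M}_g$ over $\mathbb Z$ there is an isomorphism $\mathfrak M:\lambda^{12}\to\langle\omega,\omega\rangle\otimes\mathcal O(\boldsymbol\Delta)$, unique up to sign. At a smooth complex curve $X$, with $\mathcal O(\boldsymbol\Delta)$ trivialized by $1$, its norm is $(2\pi)^{-4g}\exp\delta(X)$.

Glue smooth curves $X',X''$ of genera $g',g''\ge2$ along reduced divisors $E',E''$ of degree $r\geq1$. At the resulting stable curve we have three identifications.

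1. $\lambda=\lambda'\otimes\lambda''$. This comes from the residue sequence
$$0\to H^0(K_{X'})\oplus H^0(K_{X''})\to H^0(\omega)\to\mathbb Z^r_0\otimes\mathbb C\to0$$
and a basis of the lattice $\mathbb Z_0^r$ of integer vectors with sum zero.

2. $\langle\omega,\omega\rangle$ is the tensor product over the two components of
$$\langle K(E),K(E)\rangle=\langle K,K\rangle\otimes\bigotimes_{p\in E}K|_p .$$
Here we expand by bimultiplicativity and trivialize $\langle K(E),\mathcal O(E)\rangle$ by residues. If $\eta_1$ has a simple pole at every point of $E$, and $\eta$ has no zero or pole on $E$, this reads
$$\langle\eta_1,\eta\rangle_{K(E)}=\prod_{p\in E}\operatorname{Res}_p\eta_1\cdot\langle\eta_1,\eta\rangle_K\otimes\bigotimes_{p\in E}\eta(p).\tag{4}$$

3. $\mathcal O(\boldsymbol\Delta)=\bigotimes_{p\in E'\sqcup E''}K|_p^{-1}$. In a smoothing with equation $z_pw_p=\varepsilon$ at each node, the generator $\varepsilon^{-r}$ specializes to $\bigotimes_p(dz_p\otimes dw_p)^{-1}$.

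**Lemma 1.** *Under these identifications, $\mathfrak M=\pm\,\mathfrak M'\otimes\mathfrak M''$.*

*Proof.* The identifications are defined on $\mathcal M_{g',r}\times\mathcal M_{g'',r}$ over $\mathbb Z$. So the two isomorphisms differ by a unit $u$ on this stack.

Pure mapping class groups of genus at least $2$ have finite abelianization [Ko]. Hence $du/u$ has no periods over $\mathbb C$. If $u$ were nonconstant on some algebraic curve mapping to the stack, then $du/u$ would have a nonzero residue at a puncture of that curve. So $u$ is constant. The stack is smooth over $\mathbb Z$ with nonempty geometrically connected fibres, so $u\in\mathbb Z^\times$. ∎

## 3. The Mumford isomorphism of an abelian cover

We write $\doteq$ for equality up to a factor of modulus one, and take limits in the same sense. This lets us use sections with exponents in $\frac1N\mathbb Z$: the symbol $\langle l,m\rangle$ then means an $N^2$-th root of $\langle l^N,m^N\rangle$.

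In this section $\infty$ may be a branch point. Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be any tuple generating $\Gamma$. Zero entries are allowed and have no effect. Put $\sigma_\infty=-\sum\sigma_i$, and define $e_\infty,\beta_\infty$ accordingly.

For distinct $a_i\in\mathbb C$, Kummer theory describes the corresponding cover $X(\sigma,a)$ by its function field
$$\bigoplus_\chi\mathbb C(x)\,y_\chi,\qquad y_\chi=\prod_i(x-a_i)^{\alpha_i(\chi)}.$$
These curves form a smooth proper algebraic family over the space of configurations $a$. By Riemann–Hurwitz,
$$\kappa:=\frac{2g-2}N=\sum_{i=1}^n\beta_i+\beta_\infty-2 .$$
Call $\sigma$ *admissible* if it generates $\Gamma$ and $g\ge2$.

Since $\alpha_i(\chi)$ takes each value $k/e_i$, $0\le k<e_i$, equally often,
$$6\sum_\chi\alpha_i(1-\alpha_i)=N(1-e_i^{-2})=N\beta_i(2-\beta_i).\tag{5}$$

Put $s_\chi=\sum_{i=1}^n\alpha_i(\chi)$. Testing square-integrability in each eigenspace shows that the forms
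$$\omega_{\chi,m}=N^{-1/2}x^{m-1}dx/y_\chi\qquad(m\in\mathbb Z,\ 1\le m<s_\chi)$$
are a basis of $H^0(K_X)$. Let $\Omega\in\lambda$ be their wedge product.

The section $\xi=dx/\prod(x-a_i)^{\beta_i}$ has divisor $\kappa\,x^*\infty$. Put
$$\Xi=\langle(x-b)^\kappa\xi,\ \xi\rangle\in\langle K_X,K_X\rangle .$$
This is independent of $b\in\mathbb C$, because $(x-b)/(x-b')$ equals $1$ at $\infty$. More generally, if $\sum m_k=\kappa$ and $b_k\ne c_l$, then
$$\Big\langle\prod_k(x-b_k)^{m_k}\xi,\ \prod_l(x-c_l)^{n_l}\xi\Big\rangle\doteq\prod_{k,l}|b_k-c_l|^{Nm_kn_l}\ \Xi.\tag{6}$$

Define $M=M(\sigma,a)>0$ by $\mathfrak M(\Omega^{12})\doteq M\,\Xi$.

**Proposition 2.** *For admissible $\sigma$,*
$$M=N^6\prod_{i\in\{1,\dots,n,\infty\}}e_i^{-N/e_i}\cdot\mathfrak D^{-1}.$$

Here $\mathfrak D$ is the product over finite branch points. Let $\mathcal R(\sigma,a)$ be the logarithm of the quotient of the two sides. We show $\mathcal R=0$ by means of two limit formulas.

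**Lemma 3.** *Let $\sigma$ be admissible with $\sigma_\infty=0$. Let $\sigma',a'$ be obtained by deleting the last entry. Then $\mathcal R(\sigma,a)\to\mathcal R(\sigma',a')$ as $a_n\to\infty$.*

*Proof.* Put $a_n=1/t$, and replace the factor $x-a_n$ by $1-tx$ in $y_\chi$ and in $\xi$. This gives a smooth family near $t=0$ with central fibre $X(\sigma',a')$. The modified $\Omega$ and $\Xi$ specialize to those of the central fibre. The range of $m$ is unchanged, since $s_\chi\in\mathbb Z$ and $\alpha_n<1$.

The original $\Omega$ and $\Xi$ are the modified ones multiplied by $|t|^{\sum_\chi\alpha_n(s_\chi-1)}$ and $|t|^{2N\kappa\beta_n}$ respectively. By (5),
$$\sum_{j<n}\gamma_{nj}=6\sum_\chi\alpha_n(s_\chi-\alpha_n)-N\beta_n(\kappa+2-\beta_n)=6\sum_\chi\alpha_n(s_\chi-1)-N\kappa\beta_n .$$
Hence $M\mathfrak D\to M'\mathfrak D'$. The constants in Proposition 2 are the same for $\sigma$ and $\sigma'$. ∎

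**Lemma 4.** *Split the indices as $A\sqcup B$, and put $\tau=\sum_{i\in A}\sigma_i$. Assume that $\sigma_B$ generates $\Gamma$, and that $\sigma_A$ and $(\tau,\sigma_B)$ are admissible. Let $u_i$ $(i\in A)$ be distinct, and let $b_j$ $(j\in B)$ be distinct and nonzero. Then*
$$\lim_{t\to0}\mathcal R\big(\sigma,(tu,b)\big)=\mathcal R(\sigma_A,u)+\mathcal R\big((\tau,\sigma_B),(0,b)\big).$$

*Proof.* Primes refer to $X'=X(\sigma_A,u)$ and double primes to $X''=X((\tau,\sigma_B),(0,b))$. Give the entry $\tau$ the index $0$. Let $e$ be its order, and put $r=N/e$ and $t=\varepsilon^e$.

*The family.* Blow up the point $x=t=0$, so that $u=x/t$ is a coordinate on the exceptional line. Pass to the parameter $\varepsilon$ and normalize in the field generated by the $y_\chi$.

Near the node we have $x\cdot u^{-1}=\varepsilon^e$, and $y_\chi$ is a unit times $x^{s'_\chi}$. The numbers $s'_\chi$ generate $\frac1e\mathbb Z/\mathbb Z$. So the cover consists there of $r$ copies of
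$$zw=\varepsilon,\qquad x=z^e,\quad u^{-1}=w^e .$$
We obtain a stable family with smooth total space. Its central fibre consists of $X'$ and $X''$, glued along the $r$ points over $u=\infty$ and $x=0$.

*The limit of $\Omega$.* Up to roots of unity,
$$y_\chi=t^{s'_\chi}\,y'_\chi(u)\prod_{j\in B}(tu-b_j)^{\alpha_j}.$$
Put $b_\chi=\prod_B|b_j|^{\alpha_j}$. There are three kinds of basis elements.

- If $m<s'_\chi$, then $t^{s'_\chi-m}\omega_{\chi,m}$ restricts to $b_\chi^{-1}\omega'_{\chi,m}$ on $X'$ and to $0$ on $X''$.
- If $m>s'_\chi$, then $\omega_{\chi,m}$ restricts to $0$ on $X'$ and to $\omega''_{\chi,m-\lfloor s'_\chi\rfloor}$ on $X''$.
- The case $m=s'_\chi$ occurs once for each of the $r-1$ characters $\chi\ne1$ with $\chi(\tau)=1$. Indeed $0<s'_\chi<s_\chi$, because both $\sigma_A$ and $\sigma_B$ generate $\Gamma$. The limit of $\omega_{\chi,m}$ has a residue of modulus $eN^{-1/2}b_\chi^{-1}$ at every node.

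The residue vectors in the last case have length $e^{1/2}b_\chi^{-1}$. They are mutually orthogonal, since they belong to distinct characters. The lattice $\mathbb Z_0^r$ has covolume $r^{1/2}$. Therefore
$$|t|^q\,\Omega\longrightarrow e^{r/2}N^{-1/2}\prod_{j\in B}|b_j|^{-q_j}\ \Omega'\otimes\Omega''.\tag{7}$$
Here, with $\alpha_0=s'_\chi-\lfloor s'_\chi\rfloor$,
$$q_j=\sum_\chi\alpha_j(s'_\chi-\alpha_0),\qquad q=\sum_\chi\sum_{1\le m\le s'_\chi}(s'_\chi-m)=\frac12\sum_\chi\big(s'_\chi(s'_\chi-1)+\alpha_0(1-\alpha_0)\big).$$

*The limit of $\Xi$.* Put
$$k'=\kappa'+\frac1e=\sum_{i\in A}\beta_i-1,\qquad k''=\kappa''+\frac1e,\qquad b_*=\prod_{j\in B}|b_j|^{\beta_j}.$$
Then $k'+k''=\kappa$. Consider the sections
$$\zeta_1=(x-t)^{k'}(1-x)^{k''}\xi,\qquad\zeta=x^{k'}\xi .$$
Their restrictions to the central fibre are
$$\begin{aligned}&\text{on }X':&&\zeta_1\doteq b_*^{-1}(u-1)^{k'}\xi',&&\zeta\doteq b_*^{-1}u^{1/e}\cdot u^{\kappa'}\xi',\\ &\text{on }X'':&&\zeta_1\doteq(1-x)^{k''}x^{-1/e}\xi'',&&\zeta\doteq x^{-1/e}\xi''.\end{aligned}$$
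So their divisors as sections of $\omega$ have no vertical part. The divisor of $\zeta_1$ lies over $u=1$ and $x=1$, and that of $\zeta$ lies over $u=0$ and $x=\infty$. Thus $\langle\zeta_1,\zeta\rangle$ generates $\langle\omega,\omega\rangle$ near $\varepsilon=0$. By (6), it equals $|t|^{Nk'^2}\Xi$ for $t\neq0$.

To evaluate it at $\varepsilon=0$, we may drop the factors $u^{1/e}$ and $x^{-1/e}$ from $\zeta$, because they have modulus one on $\operatorname{div}\zeta_1$. We then apply (4) and (6) on each component.

- On $X'$, at each node, $(u-1)^{k'}\xi'$ has residue of modulus $e$, and $u^{\kappa'}\xi'\doteq e\,dw$. Also $\deg K_{X'}(E')=Nk'$. The contribution is $b_*^{-2Nk'}e^{2r}\,\Xi'\otimes\bigotimes dw_p$.
- On $X''$, at each node, $\zeta_1$ has residue of modulus $e/b_*$, and $\xi''\doteq(e/b_*)\,dz$. The contribution is $(e/b_*)^{2r}\,\Xi''\otimes\bigotimes dz_p$.

Since $|\varepsilon|^{-r}=|t|^{-N/e^2}$, we obtain in $\langle\omega,\omega\rangle\otimes\mathcal O(\boldsymbol\Delta)$
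$$|t|^{N(k'^2-e^{-2})}\,\Xi\longrightarrow e^{4r}\,b_*^{-2N(k'+1/e)}\ \Xi'\otimes\Xi''.\tag{8}$$

*Comparison.* Expanding $s'_\chi=\sum_A\alpha_i$ and using (5) gives
$$12q-N(k'^2-e^{-2})=\sum_{i\ne l\in A}\gamma_{il},\qquad 12q_j-2N\beta_j\Big(k'+\frac1e\Big)=2\sum_{i\in A}\gamma_{ij}-2\gamma_{0j}.$$
These are exactly the exponents of $|t|$ and $|b_j|$ in the leading term of $\mathfrak D/(\mathfrak D'\mathfrak D'')$. So (7), (8) and Lemma 1 yield
$$M\mathfrak D\longrightarrow e^{2r}N^{-6}\,(M'\mathfrak D')(M''\mathfrak D'').$$
The constants in Proposition 2 satisfy the same relation, because $X'$ and $X''$ each have one additional branch point of order $e$. ∎

*Proof of Proposition 2.* **Step 1: $\mathcal R$ does not depend on $a$.** The quotient $(\mathfrak M(\Omega^{12})/\Xi)^{N^2}$ is a unit of the ring $\mathbb C[a_i,(a_i-a_j)^{-1}]$. Hence
$$\mathcal R(\sigma,a)=c(\sigma)+\sum_{i<j}\epsilon_{ij}\log|a_i-a_j|$$
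for some real constants.

Let $\Pi$ be the tuple listing every nonzero element of $\Gamma$ six times. Any tuple containing $\Pi$ has $\kappa\ge1$, so it is admissible.

Suppose first that $\sigma$ contains four disjoint copies of $\Pi$. Given $i\neq j$, two of the copies avoid both indices. Let $A_0$ be the index set of one of these two. Lemma 4 applies to each of
$$A=A_0,\quad A_0\cup\{i\},\quad A_0\cup\{j\},\quad A_0\cup\{i,j\}.$$
Finiteness of the limit gives $\sum_{k<l\in A}\epsilon_{kl}=0$ in each case. The alternating sum of these four equations is $\epsilon_{ij}=0$.

For an arbitrary admissible tuple, take it as $\sigma_A$ in Lemma 4, and take four copies of $\Pi$ as $\sigma_B$. Two of the three terms in the lemma are then constant, so the third is too. Thus $\mathcal R(\sigma,a)=c(\sigma)$ for all admissible $\sigma$.

**Step 2: $c=0$.** The number $c(\sigma)$ depends only on the multiset of nonzero entries of $\sigma$. By Lemma 4 with $\tau=0$, it is additive on the semigroup of admissible multisets with sum zero. It therefore extends to the subgroup of $\mathbb Z^{\Gamma\setminus0}$ that they generate. Since $\mathbb R$ is divisible, it extends further to all of $\mathbb Z^{\Gamma\setminus0}$.

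Together with Lemma 3, this gives a function $f:\Gamma\to\mathbb R$ with $f(0)=0$ such that
$$c(\sigma)=\sum_{i=1}^nf(\sigma_i)+f(\sigma_\infty)$$
for every admissible $\sigma$. Apply Lemma 4 to $\sigma_A=(\tau,\Pi)$ and $\sigma_B=\Pi$, noting that $\Pi$ has sum zero. We get $f(\tau)+f(-\tau)=0$ for every $\tau$. Hence $c(-\sigma)=-c(\sigma)$.

On the other hand, replacing $\sigma$ by $-\sigma$ only relabels $\chi$ as $\chi^{-1}$. It changes none of $X$, $\pm\Omega$, $\Xi$, $e_i$, $\mathfrak D$. So $c(-\sigma)=c(\sigma)$, and $c=0$. ∎

## 4. Proof of Theorem A

Assume again that $\infty$ is unramified. Different eigenspaces in $H^0(K_X)$ are orthogonal, so $\|\Omega\|^2=D$ and $x_*\mu=\nu$. Since $\mu$ is $\Gamma$-invariant, $x^*\nu=N\mu$.

Let $U(x)=\int\log|x-x'|\,d\nu(x')$. This function is continuous on $\mathbb C$, and $U(x)-\log|x|\to0$ at $\infty$. As currents on $X$,
$$\Delta(U\circ x)=2\pi(N\mu-\delta_{x^*\infty}),\qquad\Delta\log\|\xi\|=2\pi\kappa(\delta_{x^*\infty}-N\mu).$$
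Hence
$$\log\|\xi\|=C-\kappa\,U\circ x\tag{9}$$
for a constant $C$. Letting $x\to\infty$ shows that $C=\log\|dz\|(P)$, where $z=1/x$ and $P$ is any point over $\infty$.

**Lemma 5.** $NC=\rho-I$.

*Proof.* Put $h_\chi=\sum_{\tau\in\Gamma}\chi(\tau)\,\mathfrak g(\tau P,\cdot)$, so that $N\mathfrak g(P,\cdot)=\sum_\chi h_\chi$. Comparing Laplacians and $\mu$-means gives $h_1=I-U\circ x$. Near $P$ this is $\log|z|+I+o(1)$.

Let $\chi\ne1$. Then $h_\chi$ is harmonic outside $x^{-1}(\infty)$, and $h_\chi\circ\tau=\chi(\tau)h_\chi$. Near $P$ write $h_\chi=\log|z|-c_\chi+O(|z|)$.

The form $2\partial h_\chi$ is a meromorphic eigenform. Its only poles are simple poles over $\infty$, with residues of modulus one. By Stokes' theorem it is orthogonal to all holomorphic forms. Therefore
$$2\partial h_\chi\doteq p_{\chi'}\,dx/y_{\chi'},$$
where $\chi\mapsto\chi'$ is a permutation of the nontrivial characters.

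Apply Stokes' theorem to $2i\,h_\chi\overline{\partial h_\chi}$ on $\{|x|<R\}\subset X$, which has $N$ boundary circles. We get
$$N\int_{|x|<R}|p_{\chi'}|^2w_{\chi'}\,dA=2\pi N(\log R+c_\chi)+o(1).$$
Thus $\sum_{\chi\neq1}c_\chi=\rho$. It follows that $N\mathfrak g(P,\cdot)=N\log|z|+I-\rho+o(1)$ near $P$, which is the claim. ∎

By (3) and (9),
$$\log\|\Xi\|=N\kappa\big(C-\kappa U(b)\big)+N\kappa\big(\kappa U(b)+C-\kappa I\big)=N\kappa(2C-\kappa I).$$
By Lemma 5 and $N\kappa+2=2g$, this equals $2\kappa(\rho-gI)$. Taking norms in $\mathfrak M(\Omega^{12})\doteq M\Xi$ gives
$$\delta(X)-4g\log2\pi+6\log D=\log M+\frac{4(g-1)}N(\rho-gI).$$
Proposition 2 completes the proof. ∎

## 5. Proof of Theorem B, and the hyperelliptic case

Suppose all $e_i=N$, so that $2g=(N-1)(n-2)$. Comparing Laplacians and means gives
$$N\mathfrak g(W_i,\cdot)=\log|x-a_i|-U\circ x-U(a_i)+I.\tag{10}$$
Take the coordinate $z$ at $W_i$ with $z^N=x-a_i$. By (10), $N\log\|dz\|(W_i)=2U(a_i)-I$. Also $\xi\doteq N\exp(-\beta_iL_i)\,dz$ at $W_i$. Inserting these facts and Lemma 5 into (9), we find
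$$(n-2)U(a_i)=L_i+V,\qquad V:=\frac{\rho-N\log N}{N-1}.\tag{11}$$
Write $\mathcal E=\rho-gI$. By (10) and (11),
$$N\mathfrak g(W_i,W_j)=\log|a_i-a_j|-\frac{L_i+L_j}{n-2}+\frac{N\log N-\mathcal E}{g}.$$
Summing over $j\ne i$ gives
$$N\Psi=-\frac L{n-2}+\frac{n-1}g\,(N\log N-\mathcal E),$$
which is independent of $i$. Use this equation to eliminate $\mathcal E$ from the preceding one and from Theorem A. The results are the two formulas of Theorem B. ∎

**Recovering (1).** For $N=2$, Theorem A reads
$$\delta=4g\log2\pi+(4-2g)\log2-L-6\log D+2(g-1)\mathcal E .$$
In Faltings' defining equation for $\delta$, let $P_1,\dots,P_g$ tend to $P$ and integrate over $P$. This gives $\log S=\delta/8-\int\log\|\mathrm{Wr}\|\,\mu$, where $\mathrm{Wr}$ is the Wronskian of an orthonormal basis, formed with divided derivatives. For $y^2=\prod(x-a_i)$ we have
$$\|\mathrm{Wr}\|=(2^gD)^{-1/2}|y|^{g(g-1)/2}\|\xi\|^{g(g+1)/2}.$$
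By (9), (11) and Lemma 5,
$$\int\log\|\mathrm{Wr}\|\,\mu=-\tfrac12\log D+\tfrac{g-1}8L-\tfrac{g^2+g-1}2\log2+\tfrac{(g+1)(2g-1)}4\,\mathcal E .$$
In the following combination $\mathcal E$ cancels:
$$\frac\delta4+\frac{g-1}{g^2}\log S=-2g\log2\pi-\frac{3g-1}{8g}\Big(L+\frac{4g+2}g\log D-(8g+4)\log2\pi-2\log2\Big).$$
By Lockhart's discriminant formula [Lo, Proposition 3.2], in its Möbius-invariant form, the bracket equals $\binom{2g}{g+1}^{-1}\log\|\Delta_g\|$. This is (1).

## 6. Proof of Theorem C(a)

Let $\mathbf m$ be the $2$-form with values in Hermitian operators on $H^0(K_X)$ defined by $(\mathbf m\psi,\psi')=\frac i2\psi\wedge\bar\psi'$. Then $\int\mathbf m=\mathrm{Id}$, so there is an operator-valued function $v$ with $\Delta v=2\pi(\mathbf m-\mu\,\mathrm{Id})$. The Zhang–Kawazumi invariant is
$$\varphi=-2\iint\mathfrak g(P,Q)\operatorname{tr}\big(\mathbf m(P)\mathbf m(Q)\big)=\frac1\pi\int_X|\nabla v|^2,$$
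with the Hilbert–Schmidt norm; see [W2, §3]. For any smooth Hermitian-operator-valued function $F$, the inequality $\int|\nabla(v-F)|^2\ge0$ gives
$$\varphi\ \ge\ 4\int_X\operatorname{tr}\big(F(\mu\,\mathrm{Id}-\mathbf m)\big)-\frac1\pi\int_X|\nabla F|^2.\tag{12}$$

For $k\ge1$ and $b\in\mathbb P^1$, let
$$\mathcal F_k(b)=H^0(K_X-k\,x^*b)\subset H^0(K_X).$$
For finite $b$ we have $\mathcal F_k(b)=(x-b)^k\mathcal F_k(\infty)$. So $\mathcal F_k$ is a holomorphic subbundle of a trivial bundle on $\mathbb P^1$. It is isomorphic to $\mathcal O(-k)^{\oplus n_k}$, where $n_k=h^0(K_X-k\,x^*\infty)$. The same description shows that $\partial=\partial/\partial b$ maps sections of $\mathcal F_{k+1}$ to sections of $\mathcal F_k$.

Let $Q_k$ be the orthogonal projector onto $\mathcal F_k$. We need three facts.

*Orthogonality.* For a holomorphic section $s$ of $\mathcal F_k$, differentiating $Q_ks=s$ gives
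$$(\bar\partial Q_k)s=0,\qquad(\partial Q_k)s=(1-Q_k)\partial s.$$
Taking adjoints in the first identity gives $Q_k\partial Q_k=0$, and hence $\partial Q_k=(\partial Q_k)Q_k$. By the second identity, $\partial Q_k$ vanishes on $\mathcal F_{k+1}$. Thus $\partial Q_k=(\partial Q_k)(Q_k-Q_{k+1})$. The projectors $Q_k-Q_{k+1}$ are mutually orthogonal, so the gradients $\nabla Q_k$ are pointwise orthogonal.

*Energy.* The Chern–Weil formula for a subbundle of a trivial Hermitian bundle gives
$$\int_X|\nabla(Q_k\circ x)|^2=-4\pi\deg x^*\mathcal F_k=4\pi Nkn_k .$$

*Pairing.* Every form in $\mathcal F_k(x(P))$ vanishes at $P$, so $\operatorname{tr}((Q_k\circ x)\mathbf m)=0$. Hence
$$\int_X\operatorname{tr}\big((Q_k\circ x)(\mu\,\mathrm{Id}-\mathbf m)\big)=n_k.$$

Taking $F=\sum_k(Q_k\circ x)/(2Nk)$ in (12) now gives $\varphi\ge\sum_k n_k/(Nk)$.

Since $h^0(k\,x^*\infty)\ge k+1$, Riemann–Roch gives $n_k\ge g-k(N-1)$. If $g\ge N-1$, then
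$$\sum_k\frac{n_k}k\ \ge\ \int_1^{g/(N-1)}\Big(\frac gt-(N-1)\Big)dt\ \ge\ g\Big(\log\frac g{N-1}-1\Big).$$
If $g<N-1$, the last expression is negative and the bound is trivial. The bound for $\delta$ follows from (2). ∎

## 7. Proof of Theorem C(b)

By part (a) and (2), it suffices to construct curves with $\delta\le\frac2Ng\log g+O(g)$. Constants in this section may depend on $N$, but not on $n$.

Let $\nu_0$ be the uniform probability measure on the sphere $\mathbb P^1$. Its logarithmic potential is $U_0(x)=\frac12\log(1+|x|^2)$, and $\int U_0\,d\nu_0=\frac12$. Let
$$[x,x']=|x-x'|\exp(-U_0(x)-U_0(x'))$$
be the chordal distance. We use the following result of Beltrán, Etayo, Marzo and Ortega-Cerdà [BEMO, §1.5 and §4.1].

> For all large $n$ there are points $a_1,\dots,a_n\in\mathbb P^1$, at mutual distances at least $cn^{-1/2}$, such that $\mathfrak d(x)=\sqrt n\,\min_i[x,a_i]$ satisfies, uniformly in $x$,
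> $$\mathfrak d(x)=O(1),\qquad\sum_i\log[x,a_i]=-\frac n2+\log\mathfrak d(x)+O(1).$$

By the separation, we can rotate the sphere so that $\mathfrak d(\infty)\asymp1$. Then $\sum U_0(a_i)=n/2+O(1)$. So $f=\prod(x-a_i)$ satisfies
$$\log|f|=nU_0+\log\mathfrak d+O(1).\tag{13}$$
Letting $x\to a_i$, and then summing over $i$, we get
$$L_i=(n-2)U_0(a_i)+\tfrac12\log n+O(1),\qquad L=\tfrac12n^2+\tfrac12n\log n+O(n).\tag{14}$$

Let $X$ be the curve $y^N=f(x)$. For each nontrivial character, all $\alpha_i$ equal a common value $\alpha\in\{1/N,\dots,(N-1)/N\}$, and $d_\chi=\alpha n-1$. We estimate the terms of Theorem A in turn.

**The discriminant.** By (14),
$$-\log\mathfrak D=-(N-1)L=-\tfrac{N-1}2n^2-g\log n+O(n).\tag{15}$$

**The Gram determinant.** Write $d=d_\chi$. By (13),
$$w_\chi\asymp\mathfrak d^{-2\alpha}(1+|x|^2)^{-d-1}\ \ge\ c\,(1+|x|^2)^{-d-1}.\tag{16}$$
For the weight $(1+|x|^2)^{-d-1}$, the monomials $x^k$ with $k<d$ are orthogonal, with squared norms $\pi\,k!\,(d-1-k)!/d!$. By Stirling's formula, the logarithm of their product is $-\frac12d^2-\frac12d\log d+O(d)$. Gram determinants increase with the weight, so
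$$-6\log D\le\frac{(N-1)(2N-1)}{2N}\,n^2+3g\log n+O(n).\tag{17}$$

**The energy term.** The sum $\sum_k|p_{\chi,k}(x)|^2$ is the maximum of $|p(x)|^2/\|p\|^2$ over polynomials of degree $<d$. By (16) it is $O\big(d(1+|x|^2)^{d-1}\big)$. Therefore
$$\nu\le c'\,\mathfrak d^{-2+2/N}\,\nu_0 .\tag{18}$$

The function $h=U-U_0$ is continuous on the sphere, vanishes at $\infty$, and satisfies $\Delta h=2\pi(\nu-\nu_0)$. By (11) and (14),
$$h(a_i)=h_0+O(1/n)\quad\text{for all }i,\qquad h_0:=\frac{V+\frac12\log n}{n-2}.$$

We claim that $m_*=\max|h-h_0|$ is $O(1/n)$. Choose a rotated stereographic coordinate $z$ centred at a point where the maximum is attained. Put $\zeta=\sqrt n\,z$, and consider the disc $|\zeta|<R$, where the constant $R$ will be chosen below. On this disc write $h-h_0=h_1+h_2$, where $h_1$ is harmonic with the same boundary values as $h-h_0$. Then $|h_1|\le m_*$, and $h_2$ is the Green potential of $\nu-\nu_0$.

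By (18) and the separation of the $a_i$, the density of $n\nu$ in the coordinate $\zeta$ is at most a constant times a sum of $O_R(1)$ functions $|\zeta-\zeta(a_i)|^{-2+2/N}$. These lie in $L^p$ of the disc for some $p>1$, with uniformly bounded norms. The density of $n\nu_0$ is bounded. Hölder's inequality therefore gives $h_2=O_R(1/n)$.

Since $\mathfrak d=O(1)$, some $a_i$ has $|\zeta(a_i)|=O(1)$, independently of $R$. Fix $R$ so large that the gradient estimate for harmonic functions gives $|h_1(\zeta(a_i))-h_1(0)|\le m_*/2$. Then
$$m_*\le|h(a_i)-h_0|+\tfrac12m_*+2\sup|h_2|=\tfrac12m_*+O(1/n),$$
which proves the claim.

Since $h(\infty)=0$, it follows that $h_0=O(1/n)$ and $\sup|h|=O(1/n)$. The first estimate gives $\rho=-\frac{N-1}2\log n+O(1)$. The second, together with $\int U_0\,d\nu=\int U\,d\nu_0$, gives
$$I=\int U_0\,d\nu_0+\int h\,d(\nu+\nu_0)=\tfrac12+O(1/n).$$
Thus
$$\frac{4(g-1)}N(\rho-gI)=-\frac{(N-1)^2}{2N}\,n^2-\frac{2(N-1)}N\,g\log n+O(n).\tag{19}$$

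**Conclusion.** The remaining terms of Theorem A are $O(n)$. Add (15), (17) and (19). The terms in $n^2$ cancel, because $-N+(2N-1)-(N-1)=0$. What remains is
$$\delta(X)\le\Big(-1+3-\frac{2(N-1)}N\Big)g\log n+O(n)=\frac2N\,g\log g+O(g).\qquad∎$$
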